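\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\lbar}{\bar\ell}

\title{\Large\textbf{Flavor Bounds on Extra Dimensions\\ for Arbitrary Quark Mixing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive bounds from neutral meson mixing on models in which the three quark doublets have different wave functions in an extra dimension. No assumption is made on the Yukawa matrices. In any geometry, the tower of Kaluza-Klein gauge bosons acts through a triangle whose sides $\ell$ measure the separations between the families. We show that the limits on the left-handed $\Delta F=2$ operators imply
$\lmin\le 54.1\ {\rm PeV}^{-1}+|V_{ub}V_{cb}/V_{ud}V_{cd}|\,\lmax$.
The second coefficient is optimal and the first is optimal within $3\%$. The alignment-independent bound known for two families can thus be exceeded, by a factor close to eight. For doublets placed at three points, or with ordered bulk masses, the first coefficient can be replaced by $10.5\ {\rm PeV}^{-1}$. In a flat dimension, equally spaced doublets spanning the interval then require $1/R\ge 89$ TeV, whatever the mixing angles and phases. We also find all the configurations for which the four mixing amplitudes vanish.
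\end{abstract}

\newpage

\section{Introduction}
\label{introduction}

An extra dimension in which the Standard Model (SM) gauge bosons propagate~\cite{antoniadis} offers a simple origin for the hierarchy of fermion masses. If the families have different wave functions, their Yukawa couplings are overlaps that can be exponentially small~\cite{as,gp}. The same wave functions, however, give the families different couplings to the Kaluza-Klein (KK) gauge bosons, which then mediate flavor-changing neutral currents at tree level.

This effect was studied by Delgado, Pomarol and Quir\'os~\cite{dpq}. They found that the compactification scale $M_c=1/R$ of a flat dimension must exceed $400$ TeV because of $\Delta m_K$, and up to $5000$ TeV because of $\varepsilon_K$. These numbers assume that the rotation $V^d$ of the left-handed down quarks resembles the CKM matrix, and they go to zero with its off-diagonal entries. Since $V^d$ is not measured, one would like to know what remains of the bound when it is left arbitrary.

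In this paper we answer this question for three families and the complete KK tower. To each pair of doublets we associate a length $\ell_{ab}$, normalized so that two families mixing by an angle $\theta$ generate a $\Delta F=2$ operator with coefficient $\ell_{ab}^2\sin^2\theta\cos^2\theta$. The three lengths are the sides of a plane triangle. We will prove that, for all Yukawa matrices, $K$, $D$, $B_d$ and $B_s$ mixing require
\begin{equation}
\label{main}
\lmin-\left|\frac{V_{ub}V_{cb}}{V_{ud}V_{cd}}\right|\lmax\ \le\
\left\{\begin{array}{ll}
54.1\ {\rm PeV}^{-1} & \mbox{for any triangle},\\[1mm]
10.5\ {\rm PeV}^{-1} & \mbox{for a right or obtuse triangle}.
\end{array}\right.
\end{equation}
The second line covers doublets at three points, Gaussians of a common width, and the usual profiles of warped models. Explicit configurations show that the two constants cannot be lowered below $52.7$ and $7.9$ PeV$^{-1}$ respectively, and that the CKM ratio cannot be lowered at all.

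Several aspects of this problem have been treated before. Lillie and Hewett~\cite{lh} included the third family in a Monte Carlo study of split fermions. They found occasional large suppressions and suggested that suitable mixing angles could bring the bound down to a few TeV. In warped models the bounds are usually derived for anarchic Yukawa couplings~\cite{cfw,cgq}. The work closest to ours is that of Blum, Grossman, Nir and Perez~\cite{bgnp}, whose basic idea we use: a doublet cannot be aligned with the up and the down quarks at once, so that $K$ and $D$ mixing together give an unavoidable bound. They derived it for two families and one hermitian coupling matrix, assuming explicitly that there are no strong cancellations with the third family. The three-family extensions of Refs.~\cite{gmp,bs} also keep a single coupling matrix. On the other hand, it is known that different gauge bosons can cancel each other in meson mixing~\cite{koide,tandem}. A KK tower has both features, and we will see that together they allow the two-family bound to be exceeded by a factor close to eight. To our knowledge no bound allowing for all such cancellations has been given before.

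The paper is organized as follows. In section~\ref{effective} we integrate out the KK tower and introduce the triangle. In section~\ref{observables} we obtain exact relations between the triangle and the mixing amplitudes, and in section~\ref{bounds} we use them to prove Eq.~(\ref{main}). Section~\ref{optimal} contains the configurations that approach the bounds. In section~\ref{flat} we translate the results into limits on $M_c$, and we conclude in section~\ref{conclusion}.

The scope of the calculation should be kept in mind. We work at tree level and with operators of dimension six. As in Refs.~\cite{dpq,bgnp}, we apply the experimental limits to the left-handed operators by themselves. This involves no approximation if the singlet quarks have family-universal wave functions. Otherwise it excludes cancellations between operators of different chirality, which would have to be tuned against hadronic matrix elements. We do not consider $\Delta F=1$ processes or electroweak data, so that the word ``optimal'' always refers to meson mixing.

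\section{The five-dimensional theory}
\label{effective}

We consider an interval $0\le z\le L$. For each factor $G$ of the SM gauge group the lagrangian is
\begin{equation}
\mathcal L_{5D}=-\frac14 Z_4(z)\,F_{\mu\nu}F^{\mu\nu}+\frac12 Z_5(z)\,F_{\mu5}F^{\mu}{}_5\, ,
\end{equation}
where $Z_{4,5}$ are positive and $Z_4$ may include positive brane kinetic terms. A metric $ds^2=e^{-2A(z)}dx^2-dz^2$ corresponds to $Z_4=1/g_5^2$ and $Z_5=e^{-2A}/g_5^2$. The KK modes obey Neumann conditions and
\begin{equation}
\label{modes}
-(Z_5f_n')'=m_n^2Z_4f_n\, ,\qquad \int Z_4f_nf_m\,dz=\delta_{nm}\, .
\end{equation}
We assume that there is a basis in which each doublet $q_a$, $a=1,2,3$, has a definite probability density $\rho_a(z)$. This density is otherwise arbitrary, and can be a delta function. The coupling of $q_a$ to the $n$th mode is $g_a^{(n)}=\int\rho_af_n\,dz$. The mass eigenstates are reached with unitary matrices $V^d$ and $V^u=VV^d$, where $V$ is the CKM matrix.

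\subsection*{The $\Delta F=2$ operators}

The exchange of one mode gives $-(\sum_ag_a^{(n)}J_a)^2/2m_n^2$, where $J_a$ is the gauge current of $q_a$. After a Fierz transformation the group factors of the $\Delta F=2$ terms are $c_G=1/3,\,1/4,\,1/36$ for SU(3), SU(2) and U(1), in both the up and the down sector. Let $n$ run over the massive modes of all three groups, and define $\gamma_a^{(n)}=\sqrt{c_G/2}\;g_a^{(n)}/m_n$. We obtain
\begin{equation}
\label{Cij}
\mathcal L^{\Delta F=2}=-\sum_{i<j}C_{ij}\,(\bar d_{iL}\gamma^\mu d_{jL})^2+{\rm h.c.}\, ,\qquad
C_{ij}=\sum_n\Big(\sum_aV^d_{ia}\,\gamma_a^{(n)}\,V^{d*}_{ja}\Big)^2 ,
\end{equation}
and the same with $d\to u$. The terms of this sum are squares of complex numbers, and can cancel.

We now regard each $\gamma_a=(\gamma_a^{(n)})$ as a point of a real Euclidean space, and define
\begin{equation}
\label{ell}
\ell_{ab}^2=\sum_n\big(\gamma_a^{(n)}-\gamma_b^{(n)}\big)^2 .
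\end{equation}
The $C_{ij}$ are invariant under rotations of this space and, by unitarity, under translations. Three points lie in a plane, so we can take them to have only two coordinates, which we combine into complex numbers $w_a$ with $|w_a-w_b|=\ell_{ab}$. Introducing
\begin{equation}
\label{N}
N=V^d\,{\rm diag}(w_1,w_2,w_3)\,V^{d\dagger}=H_1+iH_2\, ,
\end{equation}
with $H_{1,2}$ hermitian, we have $C_{ij}=(H_1)_{ij}^2+(H_2)_{ij}^2$, that is
\begin{equation}
\label{factor}
C_{ij}=N_{ij}\,N_{ji}^*\, .
\end{equation}
In the up sector $N$ is replaced by $N'=VNV^\dagger$. The whole tower has been reduced to one $3\times3$ matrix, which is normal: $[N,N^\dagger]=0$.

This reduction does not use the fifth dimension. It holds, and so will Eq.~(\ref{main}), for any set of heavy vector bosons whose couplings to the doublets are diagonal in a common basis and for which the sum (\ref{ell}) is finite.

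\subsection*{The family triangle}

In five dimensions the sides have a closed form in terms of the cumulative distributions $F_a(z)=\int_0^z\rho_a$, as in Ref.~\cite{cgq}. An integration by parts gives $g_a^{(n)}-g_b^{(n)}=-\int(F_a-F_b)f_n'\,dz$. By Eq.~(\ref{modes}) the functions $\sqrt{Z_5}f_n'/m_n$ are orthonormal. They are also complete: if $u$ is orthogonal to all of them, $\int_0^zu/\sqrt{Z_5}$ is orthogonal with weight $Z_4$ to every massive mode, so it is constant and $u=0$. Parseval's identity then yields
\begin{equation}
\label{closed}
\ell_{ab}^2=\sum_G\frac{c_G}{2}\int_0^L\frac{(F_a-F_b)^2}{Z_5^G}\,dz\, .
\end{equation}

We will say that the families are \emph{ordered} if they can be labeled so that $F_1\ge F_2\ge F_3$ everywhere. In this case
\begin{equation}
\ell_{13}^2-\ell_{12}^2-\ell_{23}^2=\sum_Gc_G\int_0^L\frac{(F_1-F_2)(F_2-F_3)}{Z_5^G}\,dz\ \ge0\, ,
\end{equation}
and the triangle is right or obtuse. Doublets at three points are ordered, and form a right triangle. Zero modes with bulk masses $M_1(z)\ge M_2(z)\ge M_3(z)$ are ordered too. Indeed $\rho_a\propto\exp(A-2\int^zM_a)$, so for $a<b$ the difference $\rho_a-\rho_b$ can change sign only from positive to negative. This includes the Gaussians of Ref.~\cite{as} and the exponentials of Ref.~\cite{gp}.

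Placing the origin at the centroid, $\sum_aw_a=0$, we describe the size and the shape of the triangle by
\begin{equation}
\label{shape}
\lbar^{\,2}=\frac{\ell_{12}^2+\ell_{13}^2+\ell_{23}^2}{3}=\sum_a|w_a|^2\, ,\qquad
\sigma=\frac{1}{\lbar^{\,2}}\Big|\sum_aw_a^2\Big|\, .
\end{equation}
Writing $w_a=\alpha\, e^{2\pi ia/3}+\beta\, e^{-2\pi ia/3}$, one has $\lbar^{\,2}=3(|\alpha|^2+|\beta|^2)$ and $\sigma\lbar^{\,2}=6|\alpha\beta|$, while the squared side opposite to $w_a$ is $\lbar^{\,2}-6\,{\rm Re}(\alpha\beta^*e^{4\pi ia/3})$. Therefore
\begin{equation}
\label{sides}
(1-\sigma)\,\lbar^{\,2}\le\lmin^2\le\lbar^{\,2}\le\lmax^2\le(1+\sigma)\,\lbar^{\,2}\, .
\end{equation}
An equilateral triangle has $\sigma=0$. A right or obtuse one has $\lmax^2\ge3\lbar^{\,2}/2$, and hence $\sigma\ge1/2$.

\section{Flavor observables}
\label{observables}

We write $C_K=C_{12}$, $C_d=C_{13}$ and $C_s=C_{23}$ for the down sector, and $C_D=N'_{12}N'^*_{21}$. The limits that we take as input are given in Table~\ref{limits}. They are the $95\%$ limits of the UTfit analysis~\cite{utfit}, in the updated form used in Ref.~\cite{marzocca}, with the moduli rounded upwards. The proof of Eq.~(\ref{main}) uses only the moduli, and remains valid if these limits are tightened. The examples of section~\ref{optimal} will also respect the limits on the imaginary parts. From now on lengths are in PeV$^{-1}$ and Wilson coefficients in PeV$^{-2}=10^{-6}$ TeV$^{-2}$.

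\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c||}\hline
Coefficient & Limit on the modulus & Limit on the imaginary part\\ \hline
$C_K$ & 0.81 & 0.003\\
$C_D$ & 0.36 & 0.02\\
$C_d$ & 1.00 & --\\
$C_s$ & 20.25 & --\\ \hline
\end{tabular}
\caption{Limits on the left-handed $\Delta F=2$ coefficients, in PeV$^{-2}$.}
\label{limits}
\end{table}

\subsection*{The down sector}

We name the entries of $N$ according to the meson to which they contribute,
\begin{equation}
N=\begin{pmatrix}N_{11}&x_K&y_d\\ y_K&N_{22}&x_s\\ x_d&y_s&N_{33}\end{pmatrix},\qquad
\begin{array}{l}\Delta_K=N_{22}-N_{11}\, ,\\ \Delta_s=N_{33}-N_{22}\, ,\\ \Delta_d=N_{11}-N_{33}\, ,\end{array}
\end{equation}
so that $|C_M|=|x_My_M|$ for $M=K,d,s$. The diagonal entries of $[N,N^\dagger]=0$ state that
\begin{equation}
\label{h}
|x_K|^2-|y_K|^2=|x_d|^2-|y_d|^2=|x_s|^2-|y_s|^2\equiv2h\, .
\end{equation}
We can take $h\ge0$, since the reflection $N\to N^\dagger$ does not change the $C_{ij}$. It follows that
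\begin{equation}
\label{S}
|x_M|^2=S_M+h\, ,\qquad |y_M|^2=S_M-h\, ,\qquad S_M=\sqrt{|C_M|^2+h^2}\, .
\end{equation}
These quantities have a simple meaning. $S_M=|(H_1)_{ij}|^2+|(H_2)_{ij}|^2$ is the value that the KK sum (\ref{Cij}) would have if all its terms added in phase. Inserting Eq.~(\ref{N}) in Eq.~(\ref{h}) one finds $h=4\mathcal A|J_d|$, where $\mathcal A$ is the area of the triangle and $J_d$ the Jarlskog invariant of $V^d$. The cancellations among KK modes in all three mesons are thus governed by one parameter, which is absent for two families or for a single gauge boson.

The $(1,2)$ entry of $[N,N^\dagger]=0$ reads
\begin{equation}
x_K\Delta_K^*-y_K^*\Delta_K=x_d^*y_s-y_dx_s^*\, .
\end{equation}
For $h>0$ it gives $|\Delta_K|\le P_K$, where
\begin{equation}
\label{P}
P_K^2=\left(\frac{|x_dy_s|+|y_dx_s|}{|x_K|-|y_K|}\right)^2
=\frac{(S_K+|C_K|)\,(S_dS_s+|C_dC_s|-h^2)}{h^2}\, .
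\end{equation}
The other two entries give $|\Delta_s|\le P_s$ and $|\Delta_d|\le P_d$, obtained by permuting $K,s,d$. If we set $r^2=2h$, $|x_M|=r\cosh\theta_M$ and $|y_M|=r\sinh\theta_M$, then $\sinh2\theta_M=|C_M|/h$ and
\begin{equation}
\label{Pmono}
P_K=e^{\theta_K}\big(|y_s|\cosh\theta_d+|y_d|\cosh\theta_s\big)\, .
\end{equation}
Both $\theta_M$ and $|y_M|$ decrease with $h$ and increase with $|C_M|$. The same is therefore true of the three $P_M$.

We can now relate the entries of $N$ to the triangle. Since $N$ is traceless, $\sum_i|N_{ii}|^2=\frac13\sum_M|\Delta_M|^2$. Evaluating ${\rm Tr}\,NN^\dagger$ and ${\rm Tr}\,N^2$ we get
\begin{eqnarray}
\lbar^{\,2}&=&\frac13\sum_M|\Delta_M|^2+2\sum_MS_M\, ,\label{rule1}\\
\sigma\lbar^{\,2}&\le&\frac13\sum_M|\Delta_M|^2+2\sum_M|C_M|\, .\label{rule2}
\end{eqnarray}
A third relation follows from the fact that the squared side opposite to $w_a$ equals $2\lbar^{\,2}-3|w_a|^2$. Its average with the weights $|V^d_{3a}|^2$ is $2\lbar^{\,2}-3(NN^\dagger)_{33}$, and is not smaller than $\lmin^2$. Here $(NN^\dagger)_{33}=|N_{33}|^2+S_d+S_s$ and $2|N_{11}|^2+2|N_{22}|^2-|N_{33}|^2=|\Delta_K|^2$, so that
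\begin{equation}
\label{rule3}
\lmin^2\le|\Delta_K|^2+\Sigma\, ,\qquad \Sigma\equiv4S_K+S_d+S_s\, .
\end{equation}

\subsection*{The up sector}

Using the unitarity of $V$, the two entries that determine $C_D$ are
\begin{eqnarray}
N'_{12}&=&-V_{ud}V_{cd}^*\,\Delta_K+V_{ub}V_{cb}^*\,\Delta_s+\sum_{i\ne j}V_{ui}V_{cj}^*\,N_{ij}\, ,\nonumber\\
N'_{21}&=&-V_{cd}V_{ud}^*\,\Delta_K+V_{cb}V_{ub}^*\,\Delta_s+\sum_{i\ne j}V_{ci}V_{uj}^*\,N_{ij}\, .
\label{up}
\end{eqnarray}
We take $s_{12}=0.22501$, $s_{23}=0.04183$, $s_{13}=0.003732$ and $\delta=1.147$~\cite{pdg}. The moduli $v_{ij}=|V_{ui}V_{cj}|$ are then
\begin{equation}
\label{v}
(v_{ij})=\begin{pmatrix}0.219108&0.948518&0.040757\\ 0.050599&0.219043&0.009412\\ 0.000839&0.003633&0.000156\end{pmatrix}.
\end{equation}
Two combinations will be important:
\begin{equation}
\zeta=\frac{v_{33}}{v_{11}}=7.1\times10^{-4}\, ,\qquad
\eta=v_{21}-v_{13}-v_{32}=0.00621\, .
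\end{equation}
The first is the ratio in Eq.~(\ref{main}). The second is small because $|V_{us}|^2$ happens to be close to $|V_{cb}|+|V_{ub}|$.

\section{Bounds from meson mixing}
\label{bounds}

In this section we prove Eq.~(\ref{main}) by treating three ranges of $h$ in turn. At fixed $h$ the quantities $S_M$, $|x_M|$, $|y_M|$ and $P_M$ all increase with the $|C_M|$. In upper bounds we can therefore evaluate them at the limits of Table~\ref{limits}. The values that we will need follow from Eqs.~(\ref{S}), (\ref{P}) and (\ref{rule3}), and are listed in Table~\ref{values}.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c|c||}\hline
$h$ & $S_K$ & $S_d$ & $S_s$ & $P_K^2$ & $\Sigma$\\ \hline
1.2 & 1.448 & 1.562 & 20.286 & 79.2 & 27.7\\
1.6 & 1.793 & 1.887 & 20.313 & 57.0 & 29.4\\
6 & 6.054 & 6.083 & 21.120 & 21.5 & 51.5\\
12 & 12.027 & 12.042 & 23.539 & 14.3 & 83.7\\ \hline
\end{tabular}
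\caption{Values at the limits of Table~\ref{limits}. The last two columns are rounded upwards.}
\label{values}
\end{table}

\subsection*{Weak cancellations: $h\le1.2$}

Here $\Delta_K$ is bounded by $D$ mixing. The $N_{ii}$ are convex combinations of the $w_a$, so $|\Delta_s|\le\lmax$. Let us define
\begin{equation}
T=v_{11}|\Delta_K|-v_{33}\lmax\, ,\qquad
p=\sum_{i\ne j}v_{ij}|N_{ij}|\, ,\qquad q=\sum_{i\ne j}v_{ji}|N_{ij}|\, .
\end{equation}
By Eq.~(\ref{up}), $|N'_{12}|\ge T-p$ and $|N'_{21}|\ge T-q$. Either $T\le\max(p,q)$ or $(T-p)(T-q)\le|C_D|$, and in both cases
\begin{equation}
\label{T}
T\le\frac{p+q}{2}+\sqrt{|C_D|+\frac{(p-q)^2}{4}}\, .
\end{equation}
The right-hand side increases with $p$ and with $q$, so we may set the $|C_M|$ at their limits. In terms of $u_M^\pm=(|x_M|\pm|y_M|)/2=\sqrt{(S_M\pm|C_M|)/2}$ we have
\begin{eqnarray}
\tfrac12(p+q)&=&(v_{12}+v_{21})u_K^++(v_{23}+v_{32})u_s^++(v_{13}+v_{31})u_d^+\, ,\nonumber\\
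\tfrac12(p-q)&=&(v_{12}-v_{21})u_K^-+(v_{23}-v_{32})u_s^--(v_{13}-v_{31})u_d^-\, .
\end{eqnarray}
Since $C_K$ has the smallest limit of the three, $u_{s,d}^-\le u_K^-$, and so $|p-q|/2\le0.904\,u_K^-$. All the $u_M^\pm$ increase with $h$. Their values at $h=1.2$ give $(p+q)/2\le1.168$ and $|p-q|/2\le0.511$, whence $T\le1.957$ and
\begin{equation}
|\Delta_K|\le8.94+\zeta\lmax\, .
\end{equation}
With $\Sigma\le27.7$, Eq.~(\ref{rule3}) yields $\lmin\le10.4+\zeta\lmax$.

\subsection*{The intermediate range: $1.2\le h\le12$}

Now the down sector is sufficient. Since $P_K$ decreases with $h$ and $\Sigma$ increases, Eq.~(\ref{rule3}) gives $\lmin^2\le P_K^2(h_1)+\Sigma(h_2)$ on any interval $h_1\le h\le h_2$. For the three intervals of Table~\ref{values} this sum is $108.6$, $108.5$ and $105.2$. Hence $\lmin\le10.5$.

\subsection*{Strong cancellations: $h\ge12$}

From Eq.~(\ref{P}) at $h=12$ we have $P_K^2\le14.3$, $P_d^2\le14.1$ and $P_s^2\le0.5$, so that $\frac13\sum_M|\Delta_M|^2\le9.7$. Equation~(\ref{rule2}) then gives
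\begin{equation}
\label{sigmabound}
\sigma\lbar^{\,2}\le9.7+2\times22.06<54\, .
\end{equation}
A large triangle must therefore be almost equilateral.

To bound its size we return to $D$ mixing. Suppose that $r^2=2h\ge800$. Then $\theta_K\le0.00102$, $\theta_d\le0.00125$ and $\theta_s\le0.0254$, and consequently
\begin{equation}
r\le|x_M|\le1.00033\,r\, ,\quad |y_M|\le\frac{|C_M|}{r}\, ,\quad
|\Delta_K|\le\frac{21.3}{r}\, ,\quad|\Delta_s|\le\frac{1.9}{r}\, ,
\end{equation}
where the last two bounds come from Eq.~(\ref{Pmono}). We keep the term in $x_K$ in each line of Eq.~(\ref{up}) and subtract the moduli of all the others. This gives
\begin{eqnarray}
|N'_{21}|&\ge&v_{21}|x_K|-v_{13}|x_d|-v_{32}|x_s|-\frac{5.63}{r}\ \ge\ 0.0062\,r-\frac{5.63}{r}\, ,\nonumber\\
|N'_{12}|&\ge&v_{12}|x_K|-v_{31}|x_d|-v_{23}|x_s|-\frac{4.83}{r}\ \ge\ 0.93\,r\, .
\label{large}
\end{eqnarray}
The limit on $C_D$ requires $0.93\,(0.0062\,r^2-5.63)\le0.36$, that is $r^2\le971$. Thus $h\le485.5$ in all cases, and Eq.~(\ref{rule1}) gives $\lbar^{\,2}\le9.7+2914<(54.1)^2$.

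Collecting the three ranges, we have shown that every configuration allowed by Table~\ref{limits} satisfies
\begin{equation}
\label{dichotomy}
\lmin\le10.5+\zeta\lmax\qquad\mbox{or}\qquad
\lbar\le\min\left(54.1\, ,\ \frac{7.4}{\sqrt\sigma}\right).
\end{equation}
Since $\lmin\le\lbar$, this implies the first line of Eq.~(\ref{main}). For right and obtuse triangles $\sigma\ge1/2$ and $7.4/\sqrt\sigma<10.5$, which gives the second.

The constant $10.5$ is insensitive to the errors on the CKM matrix, while $54.1$ is not. Keeping the leading terms of Eq.~(\ref{large}), the latter can be rescaled to other inputs with the approximate formula
\begin{equation}
\lbar^{\,2}\lesssim\frac3\eta\,\big(0.23\,|C_s|+0.22\,|C_d|+0.95\,|C_K|+1.05\,|C_D|\big)\, .
\end{equation}
A shift of $0.001$ in $|V_{cb}|$ changes it by about $9\%$.

\section{Configurations that approach the bounds}
\label{optimal}

Every normal matrix $N$ corresponds to some model. Its eigenvectors determine $V^d$, which can be obtained by choosing the Yukawa couplings. Its eigenvalues determine a triangle, and any shape can be realized in a flat dimension. For instance, the densities $\rho_a\propto1+\alpha_a\cos(\pi z/L)+\beta_a\cos(2\pi z/L)$, with small coefficients, give $w_a\propto\alpha_a+i\beta_a/2$. The size of the triangle is then set by $M_c$. The trace of $N$ is irrelevant, and in this section we do not subtract it.

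\subsection*{Exact zeros}

Let us find all the solutions of $C_K=C_d=C_s=C_D=0$. If $h>0$, Eqs.~(\ref{S}) and (\ref{P}) give $y_M=\Delta_M=0$ and $|x_M|=r$. Then $|N'_{21}|\ge\eta r$ and $|N'_{12}|\ge0.93\,r$, so $C_D\neq0$. Therefore $h=0$, all the $S_M$ vanish, and $N={\rm diag}(w_1,w_2,w_3)$. With $\lambda_a=V_{ua}V_{ca}^*$, the remaining condition is that $\sum_aw_a\lambda_a$ or $\sum_aw_a\lambda_a^*$ be zero. Since $\sum_a\lambda_a=0$, the first possibility means
\begin{equation}
(w_2-w_3,\ w_3-w_1,\ w_1-w_2)\propto(\lambda_1,\lambda_2,\lambda_3)\, ,
\end{equation}
and the second is its mirror image. Apart from the universal case, the four amplitudes thus vanish if and only if the doublets are aligned with the down quarks and
\begin{equation}
\label{blind}
\ell_{23}:\ell_{13}:\ell_{12}=|V_{ud}V_{cd}|:|V_{us}V_{cs}|:|V_{ub}V_{cb}|\, .
\end{equation}
In words, the family triangle must be similar to the unitarity triangle of the $D$ system. This triangle is obtuse, has $\lmin=\zeta\lmax$, and can be arbitrarily large. The coefficient $\zeta$ therefore cannot be lowered in either line of Eq.~(\ref{main}). Doublets at three distinct points form a right triangle and never satisfy Eq.~(\ref{blind}).

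\subsection*{Almost equilateral triangles}

We choose the quark phases so that $V_{ud},V_{us},V_{cb}>0$ and $V_{cd}<0$, and define $\varphi$ by $V_{cs}V_{ub}^*e^{i\varphi}>0$. The phase of $V_{cs}$ is then below $10^{-3}$. Consider $N=\mu\,O\,{\rm diag}(1,1,e^{i\varphi})$, with the real orthogonal matrix
\begin{equation}
O=\begin{pmatrix}
-s_1&c_1c_2&-c_1s_2\\
c_1s_3&s_2c_3+s_1c_2s_3&c_2c_3-s_1s_2s_3\\
c_1c_3&s_1c_2c_3-s_2s_3&-c_2s_3-s_1s_2c_3
\end{pmatrix},
\end{equation}
where $s_i$ and $c_i$ are the sines and cosines of three angles. Being proportional to a unitary matrix, $N$ is normal.

For $s_2=s_3=0$ we have exactly
\begin{equation}
C_K=C_d=0\, ,\qquad|C_s|=\mu^2s_1\, ,\qquad
\frac{N'_{21}}{\mu}=(v_{11}+v_{23})s_1-(v_{21}-v_{13})c_1+v_{32}\, .
\end{equation}
Because $\eta$ is small, $N'_{21}$ vanishes already at $s_1=0.0272$. At this point there is no contribution to $K$, $D$ or $B_d$ mixing, although the three families are almost equally far apart. The only constraint comes from $B_s$ mixing, and it allows $\lbar\simeq\sqrt3\,\mu=47$.

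We can go further by using the room left by the other limits. Take
\begin{equation}
\label{example}
\mu^2=945\, ,\qquad s_1=0.0212\, ,\qquad s_2=0.00096\, ,\qquad s_3=0.00085\, .
\end{equation}
Then $C_K=0.803$ is real, $|C_d|=0.907$ and $|C_s|=20.03$. From Eq.~(\ref{up}), $N'_{21}/\mu\simeq-3.4\times10^{-4}$ and $N'_{12}/\mu\simeq0.957-0.007\,i$, so that ${\rm Re}\,C_D=-0.31$ and $|{\rm Im}\,C_D|<0.005$. All the limits of Table~\ref{limits} are satisfied. The triangle has $\lbar^{\,2}=3\mu^2-|{\rm Tr}\,N|^2/3>2834$ and, by Eq.~(\ref{rule2}), $\sigma\lbar^{\,2}<44$. Equation~(\ref{sides}) then gives
\begin{equation}
\lmin-\zeta\lmax>52.7\, ,
\end{equation}
within $3\%$ of our bound.

For comparison, the two-family result of Ref.~\cite{bgnp} reads, in our notation and with our inputs,
\begin{equation}
\label{two}
\ell_{12}\le\frac{2}{\sin2\theta_C}\Big(|C_K|+|C_D|+2\sqrt{|C_KC_D|}\,\cos2\theta_C\Big)^{1/2}=6.7\, ,
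\end{equation}
where $\theta_C$ is the Cabibbo angle. In the example (\ref{example}) every side exceeds this value by a factor of more than $7.8$.

\subsection*{Three points}

Finally, let the doublets be at three points with $\ell_{12}=\ell_{23}=\ell$. The vectors $\gamma_1-\gamma_2$ and $\gamma_3-\gamma_2$ are orthogonal, so
\begin{equation}
C_{ij}=\ell^2\left[(V^d_{i1}V^{d*}_{j1})^2+(V^d_{i3}V^{d*}_{j3})^2\right].
\end{equation}
We take the first and third columns of $V^d$ to be $e\cos\psi+f\sin\psi$ and $f\cos\psi-e\sin\psi$, with $e=(-\sin\theta,\cos\theta,0)$ and $f=(0,0,e^{i\omega})$. Setting $\tau=\frac12\sin^22\psi$, we obtain
\begin{eqnarray}
&&C_K=\ell^2(1-\tau)\sin^2\theta\cos^2\theta\, ,\qquad|C_d|=\ell^2\tau\sin^2\theta\, ,\qquad|C_s|=\ell^2\tau\cos^2\theta\, ,\nonumber\\
&&C_D=\ell^2\left[(1-\tau)(E^2+G^2)+\tau(I^2+2EG)+\tfrac12\sin4\psi\;I\,(E-G)\right].
\end{eqnarray}
Here $E=e'_1e'^*_2$, $G=f'_1f'^*_2$ and $I=e'_1f'^*_2+f'_1e'^*_2$, with $e'=Ve$ and $f'=Vf$. In the standard phase convention we choose $\ell=8$, $\tau=0.317$, $\sin\theta=0.136$ and $\omega=(\delta+\pi)/2$. Then $E=0.08996$, $|G|=v_{33}$ and $|I|<10^{-4}$. This gives a real $C_K=0.794$, together with $|C_d|=0.375$, $|C_s|=19.9$, and $C_D=0.354$ up to a complex correction of about $10^{-3}$ at most. The configuration is allowed, so the best constant in the second line of Eq.~(\ref{main}) lies between $7.9$ and $10.5$. We have not determined its exact value.

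\section{Bounds on the compactification scale}
\label{flat}

We now specialize to the flat orbifold of Ref.~\cite{dpq}, where $L=\pi R$ and $1/Z_5=g^2\pi R$. With $\xi=z/\pi R$, Eq.~(\ref{closed}) becomes\footnote{Our gluon contribution is half of the one written in Ref.~\cite{dpq}, because of the factor $1/2$ in the exchange between identical currents.}
\begin{equation}
\ell_{ab}=\frac{\pi\hat g}{M_c}\sqrt{\frac{\chi_{ab}}{2}}\, ,\qquad
\chi_{ab}=\int_0^1(F_a-F_b)^2d\xi\, ,\qquad
\hat g^2=\frac{g_s^2}{3}+\frac{g^2}{4}+\frac{g'^2}{36}\, .
\end{equation}
For two localized doublets $\chi_{ab}=|\xi_a-\xi_b|$. If $q_a$ is localized and $q_b$ is flat, $\chi_{ab}=\frac1{12}+(\xi_a-\frac12)^2$. The coupling $\hat g$ is about $0.60$ at $100$ TeV and $0.64$ at $10$ TeV. We neglect the running of the operators between $M_c$ and the scale at which the limits are quoted. Its QCD part is a common factor in the four amplitudes, and changes $M_c$ by several per cent.

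Equation~(\ref{main}) now reads
\begin{equation}
\label{Mc}
M_c\ \ge\ \frac{\hat g}{0.6}\,\big(\sqrt{\chi_{\min}}-\zeta\sqrt{\chi_{\max}}\,\big)\times
\left\{\begin{array}{ll}24.6\ {\rm TeV}&\mbox{for any wave functions},\\[1mm] 126\ {\rm TeV}&\mbox{for ordered families}.\end{array}\right.
\end{equation}
Some cases are shown in Table~\ref{cases}. Its last column gives a scale at which the examples of section~\ref{optimal} are allowed, so the best possible bound lies between the last two columns.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c||}\hline
Location of the doublets & $\chi_{\min}$ & Lower bound & Allowed at\\ \hline
$\xi=0,\ 1/2,\ 1$ & $1/2$ & 89 & 118\\
$\xi=0,\ 0.1,\ 0.2$ & $0.1$ & 39 & 53\\
$\xi=0$, flat, $\xi=1$ & $1/3$ & 72 & --\\
$\xi\simeq0.46$, flat, $\xi\simeq0.54$ & $\simeq0.085$ & 7.0 & 7.4\\ \hline
\end{tabular}
\caption{Bounds on $M_c$ in TeV, valid for all Yukawa matrices, for $\hat g=0.6$.}
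\label{cases}
\end{table}

The first three rows are ordered configurations. The last one is not, and it shows that the example (\ref{example}) can be built with the ingredients of Ref.~\cite{dpq}. To see this, take $q_3$ flat and $\xi_{1,2}=\frac12+m\mp\frac12\chi_{12}$. Prescribed ratios $t_\pm=(\ell_{23}^2\pm\ell_{13}^2)/\ell_{12}^2$ are reproduced by
\begin{equation}
m=\frac{t_-}{2}\, ,\qquad\chi_{12}=t_+-\sqrt{t_+^2-t_-^2-\frac13}\, .
\end{equation}
For the example, $t_+\simeq2$ and $t_-\simeq0$, so that $\chi_{12}\simeq0.085$. Meson mixing then allows $M_c=7.4$ TeV, where Eq.~(\ref{two}) would demand about $58$ TeV. This requires tuned mixing angles, and $\Delta F=1$ processes may constrain it further.

For ordered families no such escape exists. By Eq.~(\ref{Mc}), $M_c=5$ TeV requires that two of the doublets have $\chi_{ab}<2\times10^{-3}$. Small separations, one of the possibilities discussed in Ref.~\cite{lh}, are thus necessary. A choice of mixing angles cannot replace them.

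Our assumption that each family has a definite wave function cannot be dropped. If the density is a matrix that does not commute with itself at different points, as for twisted split fermions~\cite{twisted}, one can take $\rho\propto1+\epsilon\sum_{n=1}^8n\,T^n\cos n\pi\xi$, with $T^n$ the generators of the SU(3) family group. Then $C_{ij}\propto\sum_n(T^n_{ij})^2=0$ in every basis, as is well known for degenerate family gauge bosons, and no bound follows.

\section{Conclusion}
\label{conclusion}

We have determined how far the flavor bound on an extra dimension can be relaxed by the choice of Yukawa matrices. The analysis extends previous ones in two directions:
\begin{itemize}
\item The assumption on the mixing angles made in Ref.~\cite{dpq} has been removed, and the metric and the wave functions are arbitrary. The bounds of that reference remain the relevant ones for generic mixing. Ours give the floor below which no mixing can go.
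\item The alignment-independent bound of Ref.~\cite{bgnp} has been extended to three families and any number of gauge bosons with commuting couplings, with all cancellations among them allowed. The resulting inequality is optimal within $3\%$.
\end{itemize}

The outcome depends on the shape of the family triangle. For ordered families the two-family bound is weakened by a factor between $1.2$ and $1.6$, apart from the small term proportional to $\lmax$. Doublets separated by a sizable fraction of a flat dimension then require a compactification scale of many tens of TeV. For an almost equilateral triangle the bound is weakened by a factor close to eight, as a consequence of the numerical accident $|V_{us}|^2\simeq|V_{cb}|+|V_{ub}|$. The amplitudes vanish altogether, for non-universal doublets, only if the triangle is similar to the unitarity triangle of the $D$ system.

In the almost equilateral case the bound is set mainly by $B_s$ mixing, and not by the kaon system. It is therefore an improved limit on $C_s$ that would most directly raise the lowest compactification scale that meson mixing allows for three separated families.

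\end{document}
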